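\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand\CA{{\mathscr A}}
\newcommand\CB{{\mathscr B}}
\newcommand\CU{{\mathscr U}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\BBR{{\mathbb R}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\Stab{\operatorname{Stab}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remarks}[equation]{Remarks}

\begin{document}

\title{Conjugacy and freeness along modular flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A modular flat of corank one transfers many properties from a localization of a hyperplane arrangement to the whole arrangement. For this reason the groups of supersolvable arrangements closely resemble pure braid groups: they are linear and residually nilpotent, and they have solvable word problem.

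Our main result is that the resemblance ends at the conjugacy problem. We construct a supersolvable arrangement of rank $3$, defined over $\BBQ$, whose group has unsolvable conjugacy problem. So the group of a $K(\pi,1)$ arrangement need not be CAT(0), biautomatic or conjugacy separable, even virtually.

We also show that freeness is transferred along modular flats of any corank, provided the fibre is free. This proves a conjecture of Falk and Proudfoot from 2002.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\CA$ be a hyperplane arrangement in a complex vector space $V$, with complement $M(\CA)$ and group $G(\CA):=\pi_1(M(\CA))$. A member $X$ of the intersection lattice $L(\CA)$ is \emph{modular} if $X+Y\in L(\CA)$ for all $Y\in L(\CA)$. For $X$ of corank one, this says that any two hyperplanes outside the localization $\CA_X$ meet inside a member of $\CA_X$. These hyperplanes are then disjoint sections over $M(\CA_X)$.

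This mechanism goes back to \cite{Sta71,Ter86,BEZ90}. R\"ohrle made it the inductive tool in his study of arrangements of ideal type. He showed that inductive freeness, freeness, inductive factoredness and a product formula for the poset of regions all pass from $\CA_X$ to $\CA$, see \cite[Lem.~2.7, Rem.~2.8, Lems.~2.24, 5.4]{Roe17}. Here we use the same mechanism to settle two problems not considered there.

\subsection{The conjugacy problem}
An arrangement is \emph{supersolvable}, or \emph{fibre-type}, if it is built from the empty one by repeated extensions of the above kind. Its complement is then aspherical, and its group is an iterated semidirect product of free groups \cite{FR85,Ter86}. The model case is the pure braid group $P_n$. Much of its theory extends to the whole class. For instance, all these groups are residually nilpotent \cite{FR88} and linear \cite{CCP07}, and so have solvable word problem.

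The conjugacy problem was solved by Garside for braid groups \cite{Gar69}. By Charney's theorem \cite{Cha92}, the group of every Coxeter arrangement is biautomatic and thus has solvable conjugacy problem. Cohen, Falk and Randell obtained the same conclusion for certain arrangement groups which embed in products of free groups \cite{CFR20}. These results leave the following open.

\begin{problem}
Does the group of every supersolvable arrangement, or more generally of every $K(\pi,1)$ arrangement, have solvable conjugacy problem?
\end{problem}

In rank at most $2$ the group is trivial or the product of $\BBZ$ and a free group, so the answer is positive. Our main theorem gives a negative answer in the next rank.

\begin{theorem}
\label{thm:main}
There are a supersolvable arrangement $\CA$ in $\BBC^3$, defined over $\BBQ$, and an element $g\in G(\CA)$ such that no algorithm decides whether a given element of $G(\CA)$ is conjugate to $g$. Moreover, every subgroup of finite index in $G(\CA)$ has unsolvable conjugacy problem.
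\end{theorem}

\begin{corollary}
\label{cor:main}
For $\CA$ as in Theorem \ref{thm:main}, no subgroup of finite index in $G(\CA)$ is biautomatic, is conjugacy separable, or acts properly and cocompactly by isometries on a CAT(0) space.
\end{corollary}

\begin{remarks}
(i). Our group has the form $(F\rtimes F')\times\BBZ$, with $F$ and $F'$ free of finite rank. Free-by-free groups with unsolvable conjugacy problem were first found by Miller \cite{Mil71}. The reduction to an orbit problem that we use is due to him and to Bogopolski, Martino and Ventura \cite{BMV10}. Finitely presented subgroups of mapping class groups with unsolvable conjugacy problem were found by Bridson \cite{Bri13}.

(ii). In the free-by-free examples one chooses the automorphisms of $F$ at will. Here they have to form the entire braid monodromy of a family of straight lines, any two of which cross at most once. This is the main difficulty.

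(iii). Our proof says nothing about subarrangements of Weyl arrangements. We do not know whether the conjugacy problem is solvable for all supersolvable arrangements of ideal type.
\end{remarks}

\subsection{Linear braid monodromy}
We now state the tool behind Theorem \ref{thm:main}. Let $C_n\subseteq\BBC^n$ be the complement of the braid arrangement, so that $P_n=\pi_1(C_n,(1,\ldots,n))$. For $J\subseteq[n]:=\{1,\ldots,n\}$, let $\phi_J:P_n\to P_{|J|}$ forget the strands outside $J$. A \emph{rational arrangement} is an affine arrangement defined over $\BBQ$.

\begin{defn}
Let $\CB$ be a rational arrangement. A \emph{root map} on $\CB$ is a tuple $w=(w_1,\ldots,w_n)$ of affine-linear functions with rational coefficients such that $w(M(\CB))\subseteq C_n$, cf.~\cite{Coh01}. A root map and a path in $C_n$ between the base points induce a homomorphism $G(\CB)\to P_n$. We call such homomorphisms \emph{linear}.
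\end{defn}

\begin{theorem}
\label{thm:merge}
Let $[N]=J_1\sqcup\ldots\sqcup J_m$ and let $\rho_j:G(\CB)\to P_{|J_j|}$ be linear for $1\le j\le m$. Then there are a rational arrangement $\CB'$, a homomorphism $\pi:G(\CB')\to G(\CB)$ induced by a coordinate projection, and a linear $\rho:G(\CB')\to P_N$, such that the image of $(\pi,\rho)$ is
\[
\{(\gamma,\beta)\in G(\CB)\times P_N\mid \phi_{J_j}(\beta)=\rho_j(\gamma)\text{ for all } j\}.
\]
\end{theorem}

The proof adds hyperplanes to the braid arrangement until a suitable flat of corank one becomes modular. We apply the theorem twice: to express equations between braids by the invariance of curves, and to replace many curves by a single one.

\subsection{Freeness}
Let $\CA$ be central and let $X\ne V$ be modular of any rank. Then the projection along $X$ is still a fibre bundle on $M(\CA)$, see \cite{Par00,FP02}. Its fibre through $v+X$, for $v\in M(\CA_X)$, is the complement of an affine arrangement whose cone is
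\[
\CA_\pi(v):=\{H\cap(X\oplus\BBC v)\mid H\in\CA\}.
\]
Falk and Proudfoot conjectured that $\CA$ is free whenever $\CA_X$ and $\CA_\pi(v)$ are free \cite[Conj.~3.11]{FP02}. The conjecture is listed as open in \cite[\S 9]{LLM26}. The case of corank one is \cite[Rem.~2.8]{Roe17}. We prove it in general.

\begin{theorem}
\label{thm:free}
Let $X\ne V$ be a modular flat of $\CA$. Suppose that $\CA_X$ is free with non-zero exponents $f_1,\ldots,f_r$, and that $\CA_\pi(v)$ is free with exponents $1,e_1,\ldots,e_d$ for some $v\in M(\CA_X)$. Then $\CA$ is free with exponents $f_1,\ldots,f_r,e_1,\ldots,e_d$.
\end{theorem}

After the recollections in \S\ref{s:prelim}, we prove Theorem \ref{thm:merge} in \S\ref{s:linear}. There we also reduce the membership problem for certain \emph{admissible} subgroups to the conjugacy problem for a supersolvable arrangement. In \S\ref{s:unsolvable} we find an admissible subgroup with unsolvable membership problem and deduce Theorem \ref{thm:main}. The proof of Theorem \ref{thm:free} in \S\ref{s:free} can be read independently. Our reference for arrangements is \cite{OT92}.

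\section{Recollections on Arrangements and Braids}
\label{s:prelim}

\subsection{Arrangement groups}
The first part of the next lemma is standard. The second is Zariski's theorem, see \cite[Ch.~4]{Dim92}.

\begin{lemma}
\label{lem:zariski}
Let $\CB$ be an affine arrangement.
\begin{itemize}
\item[(i)] For $\CB_0\subseteq\CB$, the map $G(\CB)\to G(\CB_0)$ is onto. Its kernel is normally generated by any set of meridians, one for each member of $\CB\setminus\CB_0$.
\item[(ii)] For all lines $L$ in a non-empty Zariski open set, $\pi_1(L\cap M(\CB))\to G(\CB)$ is onto.
\end{itemize}
\end{lemma}

\subsection{Braids and curves}
Let $B_n$ be the braid group with generators $\sigma_i$, and let
$A_{ij}=\sigma_{j-1}\cdots\sigma_{i+1}\sigma_i^2\sigma_{i+1}^{-1}\cdots\sigma_{j-1}^{-1}$
be the standard generators of $P_n$. The increasing real tuples form a convex subset of $C_n$, so any of them may serve as the base point.

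We have $P_{n+1}=F_n\rtimes P_n$, where
\[
F_n:=\ker\phi_{[n]}=\pi_1(\BBC\setminus[n],n+1)
\]
is free on the elements $x_i:=A_{i,n+1}$. Conjugation in $B_{n+1}$ gives the Artin action of $B_n$ on $F_n$:
\begin{equation}
\label{eq:artin}
\sigma_i\cdot x_i=x_{i+1},\qquad \sigma_i\cdot x_{i+1}=x_{i+1}^{-1}x_ix_{i+1},\qquad \sigma_i\cdot x_j=x_j\quad(j\ne i,i+1).
\end{equation}

For $1\le a\le b\le n$, let $c[a,b]$ be the conjugacy class of $x_a\cdots x_b$ in $F_n$. It is represented by a circle around $a,\ldots,b$. An \emph{$n$-curve} is an image of such a class under $B_n$. Every $n$-curve lies in the $B_n$-orbit of some $c[1,k]$. We write $\Stab(c)$ for the stabilizer in $P_n$ of an $n$-curve $c$. Then
\begin{equation}
\label{eq:stab}
\Stab(c[a,b])=\iota(P_{b-a+1})\,\kappa(P_{n-b+a}).
\end{equation}
Here $\iota$ places a braid on the strands $a,\ldots,b$, and $\kappa$ replaces the $a$-th strand by a cable of $b-a+1$ parallel strands. This is the usual decomposition into an interior and a tubular braid, cf.~\cite{GW04}. It applies because homotopic essential simple closed curves are ambient isotopic \cite[Props.~1.10, 1.11]{FM12}.

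\begin{lemma}
\label{lem:stab}
\begin{itemize}
\item[(i)] Let $\Sigma\subseteq\BBR$ be finite and let $z_0\in\BBR\setminus\Sigma$. Number the $n$ points of $\Sigma\cup\{z_0\}$ increasingly, and view $\pi_1(\BBC\setminus\Sigma,z_0)$ as a subgroup of $P_n$. Let $\Omega\subseteq\BBC$ be a convex open neighbourhood of $z_0$ containing exactly the points numbered $a,\ldots,b$, where $a<b$. Then
\[
\pi_1(\BBC\setminus\Sigma,z_0)\cap\Stab(c[a,b])=\pi_1(\Omega\setminus\Sigma,z_0).
\]
\item[(ii)] Let $J_1$ and $J_2$ be the sets of odd and of even numbers in $[2n]$. Two braids $\beta_1,\beta_2\in P_n$ are equal if and only if some $\beta\in P_{2n}$ fixes all $c[2i-1,2i]$ and satisfies $\phi_{J_1}(\beta)=\beta_1$ and $\phi_{J_2}(\beta)=\beta_2$.
\item[(iii)] Let $[N]=J_1\sqcup\ldots\sqcup J_m$ and suppose that $k_j:=|J_j\cap[k]|\ge1$ for all $j$. Then $(\phi_{J_1},\ldots,\phi_{J_m})$ maps $\Stab(c[1,k])$ onto $\prod_j\Stab(c[1,k_j])$.
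\end{itemize}
\end{lemma}

\begin{proof}
(i). The group $\pi_1(\BBC\setminus\Sigma,z_0)$ is the kernel of forgetting the strand of $z_0$. Let $\iota(\beta_1)\kappa(\beta_2)$ lie in it. Of the strands $a,\ldots,b$, keep one which is not that of $z_0$ and forget the others. The result is $\beta_2$, so $\beta_2=1$. Hence $\beta_1$ becomes trivial on forgetting the strand of $z_0$, that is, $\iota(\beta_1)\in\pi_1(\Omega\setminus\Sigma,z_0)$. The other inclusion is clear.

(ii). By \eqref{eq:stab}, forgetting strand $2i-1$ of such a $\beta$ gives the same braid as forgetting strand $2i$. So if we keep one strand from each pair, the result does not depend on the choices. Conversely, if $\beta_1=\beta_2$, we obtain $\beta$ by doubling every strand of $\beta_1$.

(iii). By \eqref{eq:stab} the image lies in the product, and the $j$-th factor is generated by elements $\iota(A_{ab})$ and $\kappa(A_{ab})$. Each of them lifts to an element of the same form in $\Stab(c[1,k])$. The lift links two strands of $J_j$, or else links the cable with a strand of $J_j\setminus[k]$. It is therefore killed by $\phi_{J_i}$ for $i\ne j$.
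\end{proof}

\subsection{Root maps}
A conjugate of a linear homomorphism $G(\CB)\to P_n$ by an element of $B_n$ is again linear: permute the $w_i$ and change the path. Linearity is also preserved by precomposition with a homomorphism induced by a rational affine map $M(\CB')\to M(\CB)$.

For a root map $w$ on $\CB$, let $\CB_w$ consist of the hyperplanes $H\times\BBC$ for $H\in\CB$ and the hyperplanes $y=w_i$, where $y$ is a new coordinate. This is the affine form of an extension along a modular flat of corank one. The projection $M(\CB_w)\to M(\CB)$ is the pullback along $w$ of the bundle $C_{n+1}\to C_n$, cf.~\cite[Thm.~1.1.5]{Coh01}. Hence
\begin{equation}
\label{eq:semidirect}
G(\CB_w)=F_n\rtimes G(\CB),
\end{equation}
where $F_n$ is the group of a fibre and $G(\CB)$ acts through the linear homomorphism induced by $w$.

\section{Linear Homomorphisms and Admissible Subgroups}
\label{s:linear}

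\begin{proof}[Proof of Theorem \ref{thm:merge}]
It suffices to treat $m=2$. For larger $m$, first merge $\rho_1,\ldots,\rho_{m-1}$ by induction, and then merge the result with $\rho_m\circ\pi$. Put $\phi:=(\phi_{J_1},\phi_{J_2})$ and let $\mathbf 1\in\BBC^N$ be the indicator vector of $J_1$.

Let $\CU$ be the arrangement in $\BBC^N$ whose complement consists of those $u$ for which the numbers $d_{ij}(u):=u_j-u_i$, for $(i,j)\in J_1\times J_2$, are pairwise distinct. We claim that for $u\in M(\CU)$,
\begin{equation}
\label{eq:claim}
\text{the image of }\pi_1\big((u+\BBC\mathbf 1)\cap C_N\big)\text{ in }P_N\text{ is }\ker\phi.
\end{equation}
By construction $d=(d_{ij})$ is a root map on $\CU$. The linear isomorphism $(u,y)\mapsto(u+y\mathbf 1,y)$ identifies $M(\CU_d)$ with $(M(\CU)\cap C_N)\times\BBC$. So $(u,y)\mapsto u+y\mathbf 1$ induces a surjection $G(\CU_d)\to P_N$, by Lemma \ref{lem:zariski}(i). It takes the fibre over $u$ to $(u+\BBC\mathbf 1)\cap C_N$. By \eqref{eq:semidirect}, the image in \eqref{eq:claim} is therefore normal in $P_N$.

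The line $u+\BBC\mathbf 1$ meets the hyperplanes $z_i=z_j$, for $(i,j)\in J_1\times J_2$, in distinct points. It misses the other hyperplanes of the braid arrangement. So the image is generated by meridians, one for each of the former hyperplanes. Removing these from the braid arrangement leaves an arrangement with complement $C_{|J_1|}\times C_{|J_2|}$. Now Lemma \ref{lem:zariski}(i) gives \eqref{eq:claim}.

Let $(w_i)_{i\in J_1}$ and $(w_j)_{j\in J_2}$ be root maps inducing $\rho_1$ and $\rho_2$. Put $w=(w_1,\ldots,w_N)$, and let $b_0$ be the base point of $M(\CB)$. Multiplying the first root map by a positive rational number does not change its homotopy class. All but finitely many such factors give $w(b_0)\in M(\CU)$, so we may assume that this holds.

Let $\CB'$ consist of the $H\times\BBC$ for $H\in\CB$ and the hyperplanes $y=w_j-w_i$ for $(i,j)\in J_1\times J_2$. The projection induces a map $\pi$, which is onto by Lemma \ref{lem:zariski}(i). Moreover,
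\[
(b,y)\mapsto w(b)+y\mathbf 1
\]
is a root map on $\CB'$. Let $\rho$ be induced by it. The composite of this root map with $C_N\to C_{|J_1|}\times C_{|J_2|}$ is homotopic to $(b,y)\mapsto w(b)$. So $\phi\rho$ and $(\rho_1\pi,\rho_2\pi)$ differ by an inner automorphism. As $\phi$ is onto, we can change the path defining $\rho$ so that they agree.

Thus the image of $(\pi,\rho)$ lies in the stated group and projects onto $G(\CB)$. By \eqref{eq:claim}, the loops in $\{b_0\}\times\BBC$ contribute all of $\{1\}\times\ker\phi$. The theorem follows.
\end{proof}

\begin{defn}
A subgroup $\Theta$ of $P_n$ is \emph{admissible} if $\Theta=\rho(\Gamma_0)$, where $\rho:G(\CB)\to P_n$ is linear and $\Gamma_0$ is the set of all $\gamma\in G(\CB)$ satisfying finitely many conditions of the types
\[
\text{(C)}\quad\psi(\gamma)\cdot c=c,\qquad\qquad\text{(E)}\quad\psi(\gamma)=\psi'(\gamma).
\]
In each condition, $\psi,\psi':G(\CB)\to P_l$ are linear and $c$ is an $l$-curve, for some $l$.
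\end{defn}

\begin{lemma}
\label{lem:noE}
Every admissible subgroup can be obtained using only conditions of type {\rm(C)}.
\end{lemma}

\begin{proof}
Given a condition $\psi(\gamma)=\psi'(\gamma)$ in $P_l$, apply Theorem \ref{thm:merge} to $\psi$, $\psi'$ and the partition of $[2l]$ into odd and even numbers. This gives $\pi$ and a linear $\psi'':G(\CB')\to P_{2l}$. Pull back $\rho$ and all other conditions along $\pi$. Replace the given condition by the $l$ conditions that $\psi''(\gamma)$ fixes $c[2i-1,2i]$. By Theorem \ref{thm:merge} and Lemma \ref{lem:stab}(ii), $\pi$ maps the new solution set onto the old one. Repeat this for each condition of type (E).
\end{proof}

\begin{proposition}
\label{prop:orbit}
Let $n\ge2$ and let $\Theta\le F_n$ be admissible as a subgroup of $P_{n+1}$. Then there are a finite set $\Sigma\subseteq\BBQ$, a linear homomorphism $\pi_1(\BBC\setminus\Sigma)\to P_N$ with image $\Lambda$, an $N$-curve $c=c[1,k]$, and a homomorphism $F_n\to P_N$, $u\mapsto\beta_u$, such that
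\[
u\in\Theta\iff\beta_u\cdot c\in\Lambda\cdot c .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:noE}, we have $\Theta=\rho(\Gamma_0)$, where $\Gamma_0\le G(\CB)$ is defined by conditions $\psi_j(\gamma)\cdot c_j=c_j$ for $3\le j\le m$. Put $\psi_1=\psi_2:=\rho$. Consider the $(n+1)$-curves $c_1:=c[n,n+1]$ and $c_2:=A_{1,n+1}\cdot c_1$. By Lemma \ref{lem:stab}(i), their stabilizers in $F_n\le P_{n+1}$ are $\langle x_n\rangle$ and $x_1\langle x_n\rangle x_1^{-1}$. These intersect trivially.

Write $\psi=(\psi_1,\ldots,\psi_m):G(\CB)\to\prod_jP_{n_j}$, and put $b_u:=(u,u,1,\ldots,1)$ for $u\in F_n$. Then
\begin{equation}
\label{eq:double}
u\in\Theta\iff b_u\in\psi(G(\CB))\cdot\prod_j\Stab(c_j).
\end{equation}
Indeed, the right side says that there is a $\gamma\in\Gamma_0$ such that $\rho(\gamma)^{-1}u$ fixes $c_1$ and $c_2$. Since $\rho(\gamma)\in F_n$, this means that $\rho(\gamma)=u$.

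Conjugate $\psi_j$ and the $j$-th entry of $b_u$ by a suitable element of $B_{n_j}$, and move $c_j$ by the same element. This preserves \eqref{eq:double} and lets us assume that $c_j=c[1,k_j]$. Put $N:=\sum n_j$, $k:=\sum k_j$ and $c:=c[1,k]$. Choose a partition $[N]=\bigsqcup J_j$ with $|J_j|=n_j$ and $|J_j\cap[k]|=k_j$, and let $\phi:=(\phi_{J_1},\ldots,\phi_{J_m})$.

By Theorem \ref{thm:merge}, the group $\Lambda:=\phi^{-1}(\psi(G(\CB)))$ is the image of a linear homomorphism. Rational lines are Zariski dense among all lines. So by Lemma \ref{lem:zariski}(ii), restricting the root map to a suitable rational line does not change this image. This gives $\Sigma$.

Finally, $F_n$ is free and $\phi$ is onto, so $u\mapsto b_u$ lifts to a homomorphism $u\mapsto\beta_u$. As $\Lambda$ contains $\ker\phi$, Lemma \ref{lem:stab}(iii) shows that $\beta_u\in\Lambda\Stab(c)$ if and only if the right side of \eqref{eq:double} holds.
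\end{proof}

\section{A Supersolvable Arrangement with Unsolvable Conjugacy Problem}
\label{s:unsolvable}

For a non-empty set $I=\{i_1<\ldots<i_k\}\subseteq[n]$, put $x_I:=x_{i_1}\cdots x_{i_k}$. Let $R_I$ be the normal closure in $F_n$ of the commutators $[x_I,x_i]$ for $i\in I$. We show that every product of such subgroups is admissible, and that one such product has unsolvable membership problem.

\subsection{The relations of a multiple point}
The relations defining $R_I$ are those of a point where $k$ lines meet. We realize them by such a point, and use a condition of type (C) to exclude the unwanted crossings.

\begin{lemma}
\label{lem:point}
Let $\varnothing\ne I\subseteq[n]$. There are a finite set $\Sigma\subseteq\BBQ$, a subgroup $\Phi_0$ of $\Phi:=\pi_1(\BBC\setminus\Sigma)$ defined by one condition of type {\rm(C)}, and linear $p,q:\Phi\to P_{n+1}$ with $p(\Phi)\subseteq F_n$, such that for all $u,v\in F_n$,
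\[
uR_I=vR_I\iff(u,v)=(p(\gamma),q(\gamma))\text{ for some }\gamma\in\Phi_0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:artin}, some $\beta\in B_n$ satisfies $\beta\cdot x_j=x_{i_j}$ for $1\le j\le k$: first move $x_k$ to $x_{i_k}$, then $x_{k-1}$ to $x_{i_{k-1}}$, and so on. Conjugating $p$ and $q$ by $\beta$ reduces the lemma to the case $I=[k]$.

Let $\nu:=8n^2$ and put
\[
w_i(z):=\frac{i(\nu-z)}{\nu-i}\quad(1\le i\le k),\qquad\qquad w_i(z):=i\quad(k<i\le n).
\]
The function $z-w_i(z)$ vanishes only at $z=i$. Two of $w_1,\ldots,w_k$ agree only at $z=\nu$. For $i\le k<j$, the functions $w_i$ and $w_j$ agree only at $z=j-\nu(j-i)/i\le-7n$. Let $\Sigma$ consist of these negative numbers together with $1,\ldots,n,\nu$. Take $n+1$ as the base point. Let $p$ and $q$ be induced by the root maps
\[
z\mapsto(1,\ldots,n,z)\qquad\text{and}\qquad z\mapsto(w_1(z),\ldots,w_n(z),z).
\]
Both are real and increasing at the base point.

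Let $\Omega$ be the half-plane $\operatorname{Re}z>0$ and let $\Phi_0:=\pi_1(\Omega\setminus\Sigma)$. By Lemma \ref{lem:stab}(i), $\Phi_0$ is defined by a condition of type (C), for the root map which lists $z$ and the points of $\Sigma$. It is freely generated by the following loops $\xi_1,\ldots,\xi_n,\tau$. The loop $\xi_i$ lies in $\Delta:=\{z\in\Omega\mid|z|\le n+1\}$ and satisfies $p(\xi_i)=x_i$. The loop $\tau$ runs along the real axis to $\nu-1$, once around the circle $|z-\nu|=1$, and back. Clearly $p(\tau)=1$.

For $z\in\Delta$ and $i\le k$ we have
\[
w_i(z)-i=-\frac{i(z-i)}{\nu-i},\qquad\text{so}\qquad|w_i(z)-i|\le\frac{2n+1}{8n-1}<\frac12 .
\]
Consider the straight line homotopy between the two root maps over $\Delta\setminus[n]$. By the estimate, its first $n$ coordinates stay distinct. The difference of the last and the $i$-th coordinate stays a positive multiple of $z-i$. So the homotopy lies in $C_{n+1}$, and $q(\xi_i)=x_i$.

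Along the real part of $\tau$, the second root map is real and increasing. Along the circle, $w_1,\ldots,w_k$ rotate rigidly once about $0$ inside the unit disc. Meanwhile $w_{k+1},\ldots,w_n$ are constant and $\operatorname{Re}z>n$. So for a suitable orientation of $\tau$, the braid $q(\tau)$ is the full twist $T$ of the first $k$ strands. It acts by $T\cdot x_i=x_I^{-1}x_ix_I$ for $i\le k$ and fixes the other $x_i$.

Since $T\cdot x_i\equiv x_i$ modulo $R_I$ for all $i$, the quotient map extends to a homomorphism $F_n\rtimes\langle T\rangle\to F_n/R_I$ which kills $T$. Its composites with $p$ and $q$ agree on the generators of $\Phi_0$. This proves the implication from right to left.

Conversely, the image of $\Phi_0$ under $(p,q)$ contains $(u,u)$ for all $u\in F_n$. So the $v\in F_n$ for which $(1,v)$ lies in this image form a normal subgroup of $F_n$. It contains $(T\cdot x_i)x_i^{-1}$, which comes from $\tau\xi_i\tau^{-1}\xi_i^{-1}$. Hence it contains $R_I$. Now write $(u,v)=(u,u)(1,u^{-1}v)$.
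\end{proof}

\begin{proposition}
\label{prop:product}
For non-empty $I_1,\ldots,I_r\subseteq[n]$, the subgroup $R_{I_1}\cdots R_{I_r}$ of $P_{n+1}$ is admissible.
\end{proposition}

\begin{proof}
Let $\Phi^j,\Phi^j_0,p_j,q_j$ be given by Lemma \ref{lem:point} for $I_j$. Then $\Phi^1\times\ldots\times\Phi^r$ is the group of a rational arrangement in $\BBC^r$. Impose on $(\gamma_1,\ldots,\gamma_r)$ the conditions
\[
\gamma_j\in\Phi_0^j\quad(j\le r),\qquad q_j(\gamma_j)=p_{j+1}(\gamma_{j+1})\quad(j<r),\qquad q_r(\gamma_r)=1 .
\]
These are of types (C) and (E), as a constant root map induces the trivial homomorphism. By Lemma \ref{lem:point}, the tuples $(u_j)=(p_j(\gamma_j))$ that occur are exactly those in $F_n^r$ with $u_jR_{I_j}=u_{j+1}R_{I_j}$ for all $j$, where $u_{r+1}:=1$. So $p_1$ maps the solution set onto $R_{I_1}\cdots R_{I_r}$.
\end{proof}

\subsection{Encoding a word problem}
The relations in $R_I$ cannot kill a relator, but enough of them make it central. This suffices.

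\begin{proposition}
\label{prop:word}
There are $n\ge2$ and non-empty $I_1,\ldots,I_r\subseteq[n]$ such that $F_n/R_{I_1}\cdots R_{I_r}$ has unsolvable word problem.
\end{proposition}

\begin{proof}
By the Novikov--Boone theorem \cite[Ch.~12]{Rot95}, some finitely presented group $\Pi_0=\langle a_1,\ldots,a_{m-1}\mid r_1,\ldots,r_s\rangle$ has unsolvable word problem. Let $\Pi:=\Pi_0*\langle a_m\rangle$. Write out the word
\[
r_1\cdots r_s\,(a_1a_1^{-1})\cdots(a_ma_m^{-1})
\]
without cancellation, and let $n$ be its length. Define $h:F_n\to\Pi$ by sending $x_i$ to the $i$-th letter. The positions fall into consecutive blocks $K_1,\ldots,K_s,L_1,\ldots,L_m$, where $K_j$ spells $r_j$ and $L_b$ spells $a_ba_b^{-1}$. Let $y_b$ be the generator $x_i$ at the first position of $L_b$.

Let $I_1,\ldots,I_r$ be all non-empty $I\subseteq[n]$ with $h(x_I)=1$, and put $Q:=F_n/R_{I_1}\cdots R_{I_r}$. Then $h$ factors through $Q$. From now on we compute in $Q$. Let $Y$ be the subgroup generated by the $x_i$ with $i\in L_1\cup\ldots\cup L_m$.

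\emph{Step 1: for every block $I$, the element $x_I$ is central.} By definition it commutes with $x_i$ for $i\in I$. Let $i$ lie in another block $J$. Then $x_{I\cup J}$ equals $x_Ix_J$ or $x_Jx_I$. Both $x_{I\cup J}$ and $x_J$ commute with $x_i$, hence so does $x_I$.

\emph{Step 2: if $i\in K_j$ and the $i$-th letter is $a_b^{\varepsilon}$, then conjugation by $x_i$ agrees on $Y$ with conjugation by $y_b^{\varepsilon}$.} Let $i'\in L_b$ be the position of the letter $a_b^{-\varepsilon}$, and put $f:=x_ix_{i'}=x_{\{i,i'\}}$. As $h(f)=1$, the element $f$ commutes with $x_{i'}$. Since $x_{L_b}$ is central, $f$ also commutes with the other generator from $L_b$. For $b'\ne b$, Step 1 gives $x_{\{i,i'\}\cup L_{b'}}=fx_{L_{b'}}$. This element is killed by $h$, so it commutes with both generators from $L_{b'}$, and hence so does $f$. Thus $f$ centralizes $Y$. Finally, $x_i=fx_{i'}^{-1}$, and $x_{i'}^{-1}$ equals $y_b^\varepsilon$ up to a central factor.

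By Step 2, the word $r_j(y_1,\ldots,y_{m-1})$ acts on $Y$ as $x_{K_j}$ does. By Step 1 this action is trivial. So $\Pi_0$ acts on $Y$, with $a_b$ acting as conjugation by $y_b$. Therefore, for every word $W$,
\[
W(a_1,\ldots,a_{m-1})=1\text{ in }\Pi_0\ \Longrightarrow\ [W(y_1,\ldots,y_{m-1}),y_m]=1\text{ in }Q .
\]
The converse follows by applying $h$, as no non-trivial element of $\Pi_0$ commutes with $a_m$ in $\Pi$.
\end{proof}

\subsection{The arrangement}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:product} and \ref{prop:word}, there is an admissible $\Theta\le F_n$ with unsolvable membership problem. Apply Proposition \ref{prop:orbit}. Let $w_i(z)=a_iz+b_i$, for $1\le i\le N$, be the root map on $\BBC\setminus\Sigma$ which gives $\Lambda$. Let $\CA$ be the arrangement in $\BBC^3$ defined by
\[
t\prod_{s\in\Sigma}(z-st)\prod_{i=1}^N(y-a_iz-b_it).
\]
Put $X:=\{z=t=0\}$. Two of the last $N$ hyperplanes meet inside $t=0$ or inside some $z=st$ with $s\in\Sigma$. So $X$ is modular of rank $2$ and $\CA$ is supersolvable, by \cite[Thm.~4.3]{BEZ90} or \cite[Lem.~2.1]{Roe17}.

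The complement $M(\CA)$ is the product of $\BBC^*$ and the slice $t=1$. By \eqref{eq:semidirect},
\[
G:=G(\CA)=\big(F_N\rtimes\pi_1(\BBC\setminus\Sigma)\big)\times\BBZ,
\]
where the action on $F_N$ is through $\Lambda$. So two elements of $F_N$ are conjugate in $G$ if and only if their conjugacy classes in $F_N$ lie in one $\Lambda$-orbit. Put $g:=x_1\cdots x_k\in F_N$. By Proposition \ref{prop:orbit}, an element $u\in F_n$ lies in $\Theta$ if and only if $\beta_u\cdot g$ is conjugate to $g$ in $G$. The word $\beta_u\cdot g$ is computable from $u$ by \eqref{eq:artin}. This proves the first statement.

Now let $G_1$ have finite index in $G$, say $G=\bigcup_{i=1}^lG_1g_i$. Choose $e\ge1$ such that $G_1$ contains all $e$-th powers. Roots are unique in the free normal subgroup $F_N$. So $f\in F_N$ is conjugate to $g$ in $G$ if and only if $f^e$ is conjugate to $g^e$ in $G$. This holds if and only if $f^e$ is conjugate in $G_1$ to one of the $l$ elements $g_ig^eg_i^{-1}$. Hence a solution of the conjugacy problem in $G_1$ would contradict the first statement.
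\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
A finitely presented group with any of the three properties has solvable conjugacy problem. See \cite[Thm.~2.5.7]{Eps92}, \cite{Mos66} and \cite[III.$\Gamma$.1.12]{BH99}, respectively.
\end{proof}

\section{Freeness along Modular Flats}
\label{s:free}

Let $\CA$ and $X$ be as in Theorem \ref{thm:free}. Choose coordinates $y_1,\ldots,y_d,b_1,\ldots,b_r$ on $V$ with $X=\{b=0\}$, and put $S:=\BBC[y,b]$. Let $\alpha_1,\ldots,\alpha_n$ define the members of $\CA\setminus\CA_X$. Call a derivation \emph{vertical} if it lies in $\bigoplus_jS\partial_{y_j}$. Let $D^0$ be the module of vertical derivations in the module $D(\CA)$ of $\CA$-derivations.

We first find a basis of $D^0$, and then lift the derivations of $\CA_X$. Modularity is used in the following form.
\begin{itemize}
\item[(M)] Let $W$ be spanned by some of the $\alpha_i$. If $W\cap X^\perp$ is one-dimensional, then it defines a member of $\CA_X$.
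\end{itemize}
Indeed, its zero set is the hyperplane $X+W^\perp$, which belongs to $L(\CA)$.

\begin{lemma}
\label{lem:vertical}
The module $D^0$ has a homogeneous basis of degrees $e_1,\ldots,e_d$. The determinant of its coefficients is a non-zero scalar multiple of $\alpha_1\cdots\alpha_n$.
\end{lemma}

\begin{proof}
Let $v\in M(\CA_X)$ and $Y\in L(\CA)$. The dimension of $Y\cap(X\oplus\BBC v)$ exceeds that of $Y\cap X$ if and only if $v\in X+Y$. By modularity this means that $X+Y=V$. So the lattice of $\CA_\pi(v)$ does not depend on $v$. By Yuzvinsky's theorem \cite{Yuz93}, freeness is a Zariski open condition on the arrangements with a given lattice. Hence $\CA_\pi(v)$ is free for a Zariski dense set of $v$. We call these $v$ \emph{good}.

For each member $K$ of the restriction $\CA^X$, choose a defining form $\lambda_K\in\BBC[y]$. Scale those $\alpha_i$ which cut out $K$ on $X$ so that they restrict to $\lambda_K$. Let $m_K$ be their number and $Q_K$ their product. For $\theta$ vertical and $g\in S^{\CA^X}$, put
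\[
\Psi(\theta,g):=\big(\theta(\lambda_K)-g_KQ_K\big)_{K\in\CA^X}.
\]
After shifting the degree of $g_K$ by $m_K$, this is a map of graded free modules with kernel $D^0$. Let $\Psi_v$ and $\Psi_0$ arise from $\Psi$ by the substitutions $b=t\,b(v)$ and $b=0$.

By (M), the difference of two factors of $Q_K$ defines a member of $\CA_X$. So these factors stay distinct after the first substitution, and
\[
\ker\Psi_v=\{\theta\in D(\CA_\pi(v))\mid\theta(t)=0\}.
\]
Also, $\ker\Psi_0$ is the module of derivations of the multiarrangement $(\CA^X,m)$. By Ziegler's theorem \cite[Thm.~11]{Zie89}, $\ker\Psi_0$ is free with exponents $e_1,\ldots,e_d$, and for good $v$ setting $t=0$ maps $\ker\Psi_v$ onto $\ker\Psi_0$.

We claim that every homogeneous element of $\ker\Psi_0$ lifts to $\ker\Psi$. Let $\xi$ be homogeneous with $\Psi\xi\equiv0$ modulo $(b)^k$, where $k\ge1$. Let $\omega=\sum_{|a|=k}b^a\omega_a$ be the part of $\Psi\xi$ of degree $k$ in $b$. For good $v$, the specialization $\xi_v$ satisfies
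\[
\Psi_v\xi_v\equiv t^k\omega(b(v))\pmod{t^{k+1}}.
\]
If the lowest term of $\xi_v$ has degree $j<k$ in $t$, then its coefficient lies in $\ker\Psi_0$. We remove this term by subtracting $t^j$ times an element of $\ker\Psi_v$. After at most $k$ such steps, $\xi_v$ is divisible by $t^k$ and $\Psi_v\xi_v$ is unchanged. So $\omega(b(v))$ lies in the image of $\Psi_0$.

As the good $v$ are dense, each $\omega_a$ equals $\Psi_0\eta_a$ for some homogeneous $\eta_a$. Then $\xi':=\xi-\sum_ab^a\eta_a$ has the same degree as $\xi$, agrees with $\xi$ at $b=0$, and satisfies $\Psi\xi'\equiv0$ modulo $(b)^{k+1}$. Start with an element of $\ker\Psi_0$ and $k=1$, and repeat this step. Once $k$ exceeds the degree, we have an element of $\ker\Psi$. This proves the claim.

Lift a homogeneous basis of $\ker\Psi_0$ to $\theta_1,\ldots,\theta_d\in D^0$. Their determinant is non-zero of degree $\sum e_j=n$. The determinant of any $d$ elements of $D^0$ is divisible by every $Q_K$, and hence by $\alpha_1\cdots\alpha_n$. So the determinant of the $\theta_j$ is as stated, and Cramer's rule shows that they form a basis.
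\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
The map $(\theta,g)\mapsto(\theta(\alpha_i)-g_i\alpha_i)_i$, for $\theta$ vertical and $g\in S^n$, gives an exact sequence
\[
0\to D^0\to S^d\oplus S^n\to S^n\to E\to0 .
\]
By Lemma \ref{lem:vertical}, the cokernel $E$ has projective dimension at most $2$. By the Auslander--Buchsbaum formula, its associated primes have height at most $2$.

View $\CA_X$ as an arrangement in $V/X$, and let $\delta\in\bigoplus_j\BBC[b]\partial_{b_j}$ be one of its derivations. There is a vertical $\theta$ with $\delta+\theta\in D(\CA)$ if and only if the class of $(\delta(\alpha_i))_i$ in $E$ is zero. It suffices to check this after localizing at a prime $\mathfrak p$ of height at most $2$. There the $\alpha_i\notin\mathfrak p$ are units and impose no condition. The $\alpha_i\in\mathfrak p$ span a space $W$ of dimension at most $2$. As no $\alpha_i$ vanishes on $X$, we have $\dim(W\cap X^\perp)\le1$.

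If $W\cap X^\perp=0$, then a vertical $\theta$ can be prescribed arbitrarily on $W$. We choose it so that $\delta+\theta$ vanishes on $W$. Otherwise $W=\langle\alpha_0,\alpha_i\rangle$, where $\alpha_0$ defines a member of $\CA_X$, by (M). So $\delta(\alpha_0)=f\alpha_0$ for some $f\in S$. Choose a vertical $\theta$ with $(\delta+\theta)(\alpha_i)=f\alpha_i$. Then $\delta+\theta$ acts on all of $W$ as multiplication by $f$. In both cases the class vanishes in $E_{\mathfrak p}$.

Thus every $\delta$ lifts to $D(\CA)$. If $\delta$ is homogeneous, the lift may be taken homogeneous of the same degree. Lift a basis of degrees $f_1,\ldots,f_r$ and adjoin the basis of $D^0$ from Lemma \ref{lem:vertical}. The resulting coefficient matrix is block triangular, and its determinant is a defining polynomial of $\CA$. By Saito's criterion \cite[Thm.~4.19]{OT92}, these derivations form a basis of $D(\CA)$.
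\end{proof}

\end{document}
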